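\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{corolario}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Representation of valuations on star bodies]{A short proof of the integral representation of valuations on star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tradacete and Villanueva that represents every radial continuous valuation on star bodies by a Carath\'eodory kernel. Integration over level sets turns the valuation into a linear functional. Duality then provides a kernel, and Lusin's theorem shows that the kernel can be taken continuous along rays. The original proof rests on the extension to Borel star sets and on uniform continuity on bounded sets. Here both are consequences.
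\end{abstract}

\maketitle

\section{Introduction}

A real function $V$ on a lattice of sets is called a valuation when
$$
V(A\cup B)+V(A\cap B)=V(A)+V(B)
$$
for all $A$ and $B$ in the lattice. Since Hadwiger's work on convex bodies \cite{Had}, a basic problem has been to describe all continuous valuations on a given class of sets. In Lutwak's dual Brunn--Minkowski theory \cite{Lut} the natural class is $\mathcal S_0^n$, the star bodies of $\mathbb R^n$. These are the star sets $L$ with continuous radial function $\rho_L$, and the topology is that of uniform convergence of radial functions.

Rotation invariant valuations were described by Klain \cite{Klain96,Klain97} on a larger class of star sets, and on $\mathcal S_0^n$ by Villanueva \cite{Vi} and by Tradacete and Villanueva \cite{TV1}. The last two authors then solved the problem without any invariance assumption \cite[Theorem 1.1]{TV2}. The purpose of this note is to give a simpler proof of their result. Below, $\mathcal S_b^n$ is the class of star sets with bounded Borel radial function.

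\begin{teo}\label{t:main}
A function $V:\mathcal S_0^n\to\mathbb R$ is a radial continuous valuation precisely when it can be written as
\begin{equation}\label{eq:main}
V(L)=\int_{S^{n-1}}K(\rho_L(t),t)\,d\mu(t),
\end{equation}
where $\mu$ is a finite Borel measure on $S^{n-1}$ and $K:\mathbb R_+\times S^{n-1}\to\mathbb R$ has the following properties:
\begin{enumerate}
\item[(a)] $K(s,\cdot)$ is Borel for every $s$, and $K(\cdot,t)$ is continuous for $\mu$-almost every $t$;
\item[(b)] to each $\lambda>0$ there corresponds $G_\lambda\in L^1(\mu)$ with $|K(s,t)|\leq G_\lambda(t)$ for $s<\lambda$ and $\mu$-almost every $t$.
\end{enumerate}
In that case \eqref{eq:main} defines a radial continuous valuation on all of $\mathcal S_b^n$. It is the only extension of $V$ that is continuous under bounded pointwise convergence of sequences of radial functions.
\end{teo}

This extension is the one used in \cite{TV2}, and the absolute value in (b), which is omitted there, cannot be dropped; see Remarks \ref{r:extension} and \ref{r:abs}. The main technical result of \cite{TV2} follows at once.

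\begin{corolario}\label{c:unif}
A radial continuous valuation on $\mathcal S_0^n$, and its extension \eqref{eq:main} to $\mathcal S_b^n$, are uniformly continuous on bounded sets.
\end{corolario}

The proof has two steps. In Section \ref{s:linear} we consider functions $T$ that decrease along rays and whose level sets are star bodies. We show that $\int_0^\infty V(\{T>r\})\,dr$ is additive in $T$. Linear duality then yields a measure $\mu$ and a locally bounded Borel function $k$ such that, writing $V$ as a function of the radial function,
$$
\int_0^1V(a+rh)\,dr=\int_{S^{n-1}}\frac1{h(t)}\int_{a(t)}^{a(t)+h(t)}k(s,t)\,ds\,d\mu(t)
$$
for all continuous $a\geq0$ and $h>0$. In Section \ref{s:integral} we let $h$ tend to $0$.

\subsection{Connections with previous work}

Chacon, Friedman and Katz \cite{CF,FK,FK69} obtained representations like \eqref{eq:main} assuming uniform continuity on bounded sets. Removing that assumption was the difficulty overcome in \cite{Vi,TV1,TV2}. These papers split $V$ into positive valuations, build control measures from outer measures and representing measures from contents, and extend $V$ to $\mathcal S_b^n$. Uniform continuity is then proved with methods of Drewnowski and Orlicz \cite{DO} and the Kadec--Pe\l czy\'nski decomposition, and is finally used to regularize a family of Radon--Nikodym derivatives. We know of no other proof. The representation in \cite{TV3} concerns order continuous Banach lattices, and the recent classification of measure-valued valuations \cite{ILTV} builds on \cite{TV1,TV2}.

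We need none of those steps, and we evaluate $V$ only on star bodies until \eqref{eq:main} is established. Several of our ingredients do have antecedents. Lemma \ref{l:bounded} and its proof by bisection come from \cite[Lemma 3.1]{TV1}. The integral over level sets is Choquet's \cite{Ch}, and its additivity for monotone valuations is classical \cite{De}; see \cite{Gr} for the integral of simple functions against a valuation, and \cite{Lo} for non-monotone set functions. The construction of $\mu$ is the usual construction of the variation of a functional on vector-valued continuous functions, as in the theory around Singer's representation theorem (see \cite{He}). In Lemma \ref{l:converge}, a pointwise upper limit is used to locate a discontinuity. That device appears in \cite[Lemma 3.5]{TV2}, which follows Drewnowski and Orlicz, and the selection of bad rational points appears in the appendix of the same paper. What is new here is the linearization of $V$, together with the use of Lusin's theorem to work with continuity at star bodies only.

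\section{Preliminaries and notation}

Write $S=S^{n-1}$ and $\mathbb R_+=[0,\infty)$. Let $C_+$ be the cone of nonnegative continuous functions on $S$, with the supremum norm. The symbols $\vee$ and $\wedge$ stand for pointwise maximum and minimum, and $f^\pm=(\pm f)\vee0$.

The radial function of a set $L$ that is star-shaped about the origin is $\rho_L(t)=\sup\{c\geq0:ct\in L\}$, $t\in S$. The radial distance between $L$ and $L'$ is $\|\rho_L-\rho_{L'}\|_\infty$. Unions and intersections correspond to maxima and minima of radial functions. We may therefore regard a radial continuous valuation on $\mathcal S_0^n$ as a continuous function $V:C_+\to\mathbb R$ with
\begin{equation}\label{eq:val}
V(f\vee g)+V(f\wedge g)=V(f)+V(g)\qquad(f,g\in C_+).
\end{equation}

Besides basic integration theory, we use the Hahn--Banach theorem, the Riesz representation of positive functionals on $C(S)$, the duality $(L^1)^*=L^\infty$, and Lusin's theorem; see \cite{Ru}. Lusin's theorem says that, for a finite Borel measure on $S$, a bounded Borel function agrees with a continuous function outside a set of arbitrarily small measure. In particular, it is an almost everywhere limit of continuous functions.

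\begin{lema}\label{l:bounded}
If $V:C_+\to\mathbb R$ is a continuous valuation and $\lambda>0$, then $M_\lambda=\sup\{|V(f)|:f\in C_+,\ f\leq\lambda\}$ is finite.
\end{lema}

\begin{proof}
Suppose that $V$ is unbounded on the functions with values in a compact interval with midpoint $c$. Since $V(f)=V(f\wedge c)+V(f\vee c)-V(c)$, the same is true for one of the two halves of the interval. Repeated bisection gives a constant function such that $V$ is unbounded on each of its neighbourhoods. This contradicts continuity.
\end{proof}

\section{Linearization of a valuation}\label{s:linear}

In this section $V:C_+\to\mathbb R$ is a continuous valuation with $V(0)=0$.

Let $E_\lambda$ be the vector space of bounded Borel functions $u:\mathbb R_+\times S\to\mathbb R$ that vanish for $s\geq\lambda$ and for which $t\mapsto u(\cdot,t)$ is continuous from $S$ to $L^1(\mathbb R_+)$. Put $E=\bigcup_{\lambda>0} E_\lambda$. For $u\in E$ define $Nu\in C_+$ by
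$$
Nu(t)=\int_0^\infty|u(s,t)|\,ds.
$$
Let $P$ be the set of $u\in E$ such that $u\geq0$ and
$$
\{u>0\}=\{(s,t):s<f(t)\}\quad\text{for some }f\in C_+.
$$
It is closed under sums and positive multiples. For $u\in P$ and $r\geq0$ set
$$
T_u(s,t)=\int_s^\infty u(\sigma,t)\,d\sigma,\qquad q^u_r(t)=\min\{s\geq0:T_u(s,t)\leq r\}.
$$
Thus $q_r^u$ is the radial function of a level set of $T_u$: for $s\geq 0$,
\begin{equation}\label{eq:level}
q^u_r(t)>s\iff T_u(s,t)>r.
\end{equation}
It decreases with $r$ and vanishes for $r\geq\|Nu\|_\infty$.

\begin{lema}\label{l:path}
For $u\in P$, the map $r\mapsto q_r^u$ is a uniformly continuous map from $\mathbb R_+$ to $C_+$ with compact range.
\end{lema}

\begin{proof}
The function $T_u$ is continuous, because
$$
|T_u(s,t)-T_u(s',t')|\leq|s-s'|\sup|u|+\|u(\cdot,t)-u(\cdot,t')\|_1.
$$
With $f$ as in the definition of $P$, the function $T_u(\cdot,t)$ is strictly decreasing on $[0,f(t)]$ and vanishes at $f(t)$. Hence $q^u_r(t)$ is the unique $s\in[0,f(t)]$ with $T_u(s,t)=r\wedge T_u(0,t)$. So the bounded function $(r,t)\mapsto q^u_r(t)$ has closed graph, and is therefore continuous. It has compact support, and the lemma follows.
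\end{proof}

We can now define
$$
I(u)=\int_0^\infty V(q^u_r)\,dr\qquad(u\in P).
$$
A change of variable gives $I(cu)=cI(u)$ for $c>0$. The key fact is that $I$ is additive.

\begin{lema}\label{l:additive}
For $u,v\in P$ we have $I(u+v)=I(u)+I(v)$.
\end{lema}

\begin{proof}
Let $w=u+v$, fix $R>\|Nw\|_\infty$, and put $\varepsilon=R/m$ with $m\in\mathbb N$. Consider the list of the $2m$ functions $q^u_{j\varepsilon}$, $q^v_{j\varepsilon}$, $1\leq j\leq m$. Replacing two entries by their maximum and minimum only permutes the values of the list at each point. By \eqref{eq:val}, it also preserves the sum of the values of $V$. Finitely many such replacements (bubble sort) produce $g_1\geq\dots\geq g_{2m}$ in $C_+$ with
\begin{equation}\label{eq:sort}
\varepsilon\sum_{j=1}^mV(q^u_{j\varepsilon})+\varepsilon\sum_{j=1}^mV(q^v_{j\varepsilon})=\varepsilon\sum_{l=1}^{2m}V(g_l).
\end{equation}

Fix $(s,t)$. Let $\alpha$ be the number of $j$ with $q^u_{j\varepsilon}(t)>s$, and $\beta$ the corresponding number for $v$. Then $g_l(t)>s$ exactly when $l\leq\alpha+\beta$. By \eqref{eq:level} we have $\alpha\varepsilon\leq T_u(s,t)\leq(\alpha+1)\varepsilon$, and likewise for $v$. Adding,
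$$
(\alpha+\beta)\varepsilon\leq T_w(s,t)\leq(\alpha+\beta+2)\varepsilon.
$$
Consequently
$$
T_w(s,t)>(l+1)\varepsilon\ \Longrightarrow\ g_l(t)>s\ \Longrightarrow\ T_w(s,t)>(l-1)\varepsilon,
$$
which by \eqref{eq:level} means that $q^w_{(l+1)\varepsilon}\leq g_l\leq q^w_{(l-1)\varepsilon}$.

Lemma \ref{l:path} now gives $\max_l\|g_l-q^w_{l\varepsilon}\|_\infty\to0$ as $m\to\infty$. Since $V$ is continuous at each point of the compact set $\{q^w_r:r\geq0\}$, also $\max_l|V(g_l)-V(q^w_{l\varepsilon})|\to0$. As $2m\varepsilon=2R$, we may replace $g_l$ by $q^w_{l\varepsilon}$ in \eqref{eq:sort} with an error that tends to $0$. The three terms are then Riemann sums for $I(u)$, $I(v)$ and $I(w)$.
\end{proof}

Let $e_\lambda$ be the indicator function of $[0,\lambda)\times S$. For $\eta>0$, each $u\in E_\lambda$ is the difference of the two elements $u^\pm+\eta e_\lambda$ of $P$. Hence $I$ extends to a linear functional on $E$. For $v\in P\cap E_\lambda$ we have $q_r^v\leq\lambda$, so $|I(v)|\leq M_\lambda\|Nv\|_\infty$. Applying this to $u^\pm+\eta e_\lambda$ and letting $\eta\to0$, we get
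\begin{equation}\label{eq:bound}
|I(u)|\leq2M_\lambda\|Nu\|_\infty\qquad(u\in E_\lambda).
\end{equation}

\begin{prop}\label{p:kernel}
There are a Borel probability measure $\mu$ on $S$ and a Borel function $k:\mathbb R_+\times S\to\mathbb R$, bounded on bounded sets, such that
\begin{equation}\label{eq:dual}
I(u)=\int_S\int_0^\infty u(s,t)k(s,t)\,ds\,d\mu(t)\qquad(u\in E).
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda\in\mathbb N$. For strictly positive $\varphi\in C(S)$ put
$$
p(\varphi)=\sup\{I(u):u\in E_\lambda,\ Nu\leq\varphi\}.
$$
This is nonnegative, finite by \eqref{eq:bound}, and positively homogeneous. It is superadditive because $N(u+v)\leq Nu+Nv$. It is subadditive because any $u$ with $Nu\leq\varphi+\psi$ splits as $\frac{\varphi}{\varphi+\psi}u+\frac{\psi}{\varphi+\psi}u$. So $p$ extends to a positive linear functional on $C(S)$, given by a finite Borel measure $\mu_\lambda$. Letting $\eta\to0$ in $I(\pm u)\leq p(Nu+\eta)$ gives
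$$
|I(u)|\leq\int_SNu\,d\mu_\lambda\qquad(u\in E_\lambda).
$$

Choose a probability measure $\mu$ and constants $c_\lambda$ with $\mu_\lambda\leq c_\lambda\mu$ for all $\lambda\in\mathbb N$. A weighted sum of the $\mu_\lambda$ will do, unless they all vanish, in which case $\mu$ is arbitrary. On $E_\lambda$ the functional $I$ has norm at most $c_\lambda$ with respect to $L^1(ds\otimes\mu)$. By Hahn--Banach and duality, it is represented there by a Borel function $k_\lambda$ with $|k_\lambda|\leq c_\lambda$.

Let $k=k_\lambda$ on the strip $[\lambda-1,\lambda)\times S$. Each $u\in E$ is the finite sum of its restrictions to these strips, and the $\lambda$-th restriction lies in $E_\lambda$. This proves \eqref{eq:dual}.
\end{proof}

For $s\geq0$, $h>0$ and $t\in S$ consider the averages
$$
D(s,h,t)=\frac1h\int_s^{s+h}k(\sigma,t)\,d\sigma.
$$
They are continuous in $(s,h)$, Borel in $(s,h,t)$, and bounded when $s+h$ is bounded.

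\begin{lema}\label{l:mean}
If $a,h\in C_+$ and $h$ is strictly positive, then
$$
\int_SD(a(t),h(t),t)\,d\mu(t)=\int_0^1V(a+rh)\,dr.
$$
\end{lema}

\begin{proof}
For $f\in C_+$ let $u_f(s,t)=1/h(t)$ if $s<f(t)$, and $u_f(s,t)=0$ otherwise. Then $u_f\in P$ and $q_r^{u_f}=(f-rh)^+$. By \eqref{eq:dual}, the left-hand side equals
\begin{align*}
I(u_{a+h})-I(u_a)&=\int_0^\infty V\big((a+h-rh)^+\big)\,dr-\int_0^\infty V\big((a-rh)^+\big)\,dr\\
&=\int_0^1V\big(a+(1-r)h\big)\,dr.\qedhere
\end{align*}
\end{proof}

\section{Integral representation}\label{s:integral}

The kernel $K$ will be the limit of $D$ as $h\to0$. In the next two lemmas, $V$, $\mu$ and $D$ are as in Section \ref{s:linear}.

\begin{lema}\label{l:borel}
Let $f\in C_+$. For $m\in\mathbb N$ let $a_m\geq0$ and $h_m>0$ be Borel functions on $S$ with $|a_m-f|\leq1/m$ and $h_m\leq1/m$. Then
$$
\lim_{m\to\infty}\int_SD(a_m(t),h_m(t),t)\,d\mu(t)=V(f).
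$$
\end{lema}

\begin{proof}
If $a_m$ and $h_m$ are continuous, Lemma \ref{l:mean} shows that the integral differs from $V(f)$ by at most
$$
\sup\{|V(g)-V(f)|:g\in C_+,\ \|g-f\|_\infty\leq2/m\},
$$
which tends to $0$. In general, fix $m$ and take continuous functions $a^i\to a_m$ and $h^i\to h_m$ $\mu$-almost everywhere. The truncations
$$
\big(a^i\vee(f-\tfrac1m)^+\big)\wedge(f+\tfrac1m),\qquad(h^i\vee\tfrac1i)\wedge\tfrac1m
$$
have the same limits and satisfy the inequalities required of $a_m$ and $h_m$. So the same bound holds by dominated convergence.
\end{proof}

\begin{lema}\label{l:converge}
For all $t$ outside a Borel $\mu$-null set, the functions $D(\cdot,1/j,t)$ converge uniformly on bounded intervals as $j\to\infty$.
\end{lema}

\begin{proof}
Fix rationals $\lambda,\eta>0$, and enumerate the triples of rationals $(a,h,h')$ with $0\leq a\leq\lambda$ and $h,h'>0$. Call a triple \emph{$m$-bad at $t$} if
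$$
h,h'\leq1/m\quad\text{and}\quad D(a,h,t)-D(a,h',t)>\eta.
$$
Let $A$ be the Borel set of points that have an $m$-bad triple for every $m$. It suffices to prove that $\mu(A)=0$. Indeed, if $t$ lies in none of these countably many sets $A$, then $D(\cdot,1/j,t)$ is uniformly Cauchy on each $\mathbb Q\cap[0,\lambda]$, and so on $[0,\lambda]$ by continuity.

Suppose that $\mu(A)>0$. For $t\in A$ let $b_m(t)$ be the first coordinate of the first $m$-bad triple at $t$. Then $b=\limsup_mb_m$ is a Borel function from $A$ to $[0,\lambda]$. By Lusin's theorem, $b$ agrees with some $f\in C_+$ on a Borel set $B\subset A$ with $\mu(B)>0$.

Let $t\in B$. Since $f(t)$ is a cluster point of $(b_m(t))_m$, for each $m$ there is an $m$-bad triple at $t$ with $|a-f(t)|\leq1/m$. Let $(a_m(t),h_m(t),h'_m(t))$ be the first one. For $t\notin B$ take instead $(f(t),1/m,1/m)$. The functions $a_m,h_m,h_m'$ are Borel, and
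$$
\int_SD(a_m(t),h_m(t),t)\,d\mu(t)-\int_SD(a_m(t),h'_m(t),t)\,d\mu(t)\geq\eta\,\mu(B)
$$
for every $m$. By Lemma \ref{l:borel} both integrals tend to $V(f)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $V$ be a radial continuous valuation, and assume first that $V(0)=0$. Define
$$
K(s,t)=\lim_{j\to\infty}D(s,1/j,t)
$$
for $t$ outside the null set of Lemma \ref{l:converge}, and $K(s,t)=0$ for $t$ in that set. Then (a) holds. So does (b), with constant $G_\lambda$, because $k$ is bounded on bounded sets. For $f\in C_+$, dominated convergence and Lemma \ref{l:borel} give
$$
\int_SK(f(t),t)\,d\mu(t)=\lim_{j\to\infty}\int_SD(f(t),1/j,t)\,d\mu(t)=V(f).
$$
In general, apply this to $V-V(0)$ and add the constant $V(0)$ to $K$, recalling that $\mu(S)=1$.

Conversely, let $\mu$ and $K$ satisfy (a) and (b). After setting $K(\cdot,t)=0$ on a Borel null set, we may assume that $K(\cdot,t)$ is continuous for every $t$. Then $K(s,t)=\lim_jK(\lfloor js\rfloor/j,t)$ is jointly Borel. Using rational $s$ in (b), we also get $\sup_{s<\lambda}|K(s,\cdot)|\leq G_\lambda$ almost everywhere. Hence
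$$
\overline V(f)=\int_SK(f(t),t)\,d\mu(t)
$$
is defined for every bounded Borel $f\geq0$. It satisfies \eqref{eq:val}, since the integrands do so at each $t$. By dominated convergence it is continuous under bounded pointwise convergence, and in particular under uniform convergence. So it is a radial continuous valuation on $\mathcal S_b^n$, and on $\mathcal S_0^n$.

Finally, suppose that two extensions of $V$ are continuous under bounded pointwise convergence, and fix $\lambda>0$. Consider the Borel functions $\varphi:S\to\mathbb R$ such that the two extensions agree at $\varphi^+\wedge\lambda$. This class contains $C(S)$ and is closed under pointwise limits of sequences. Any such class contains all Borel functions \cite[Theorem 11.6]{Ke}, so the extensions coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unif}]
Let $\omega(\delta,t)$ be the supremum of $|K(s,t)-K(s',t)|$ over rational $s,s'\in[0,\lambda]$ with $|s-s'|<\delta$. If $f,g:S\to[0,\lambda]$ are Borel and $\|f-g\|_\infty<\delta$, then
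$$
|\overline V(f)-\overline V(g)|\leq\int_S\omega(\delta,t)\,d\mu(t).
$$
Almost everywhere, the integrand is at most $2G_{\lambda+1}$ and tends to $0$ with $\delta$. Dominated convergence finishes the proof.
\end{proof}

We close by comparing Theorem \ref{t:main} with the statement in \cite{TV2}. Neither remark is used above.

\begin{remark}\label{r:extension}
In \cite{TV2}, the value of $V$ at a Borel star set means the value of the extension constructed in \cite{TV1}; see also \cite[Section 3]{ILTV}. For $V(0)=0$, that extension is radial continuous and takes the value $\sum_i\nu_{s_i}(A_i)$ at a simple function $\sum_is_i\chi_{A_i}$ with disjoint $A_i$. Here $\nu_s$ is the signed Borel measure determined by
$$
\nu_s(F)=\lim_{j\to\infty}V\big(s\,(1-j\operatorname{dist}(\cdot,F))^+\big)\qquad(F\subset S\text{ closed}).
$$
By \eqref{eq:main} and dominated convergence, $\nu_s(A)=\int_A\big(K(s,t)-K(0,t)\big)\,d\mu(t)$ for closed $A$, hence for all Borel $A$. So that extension agrees with $\overline V$ on simple functions, and by density everywhere.

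Radial continuity alone does not single out the extension when $n\geq2$. If $t_j\to t_0$ with $t_j\neq t_0$, and $\operatorname{LIM}$ is a Banach limit, then $f\mapsto f(t_0)-\operatorname{LIM}_jf(t_j)$ is a nonzero radial continuous valuation on $\mathcal S_b^n$ that vanishes on $\mathcal S_0^n$.
\end{remark}

\begin{remark}\label{r:abs}
Condition (b) is printed in \cite{TV2} as $K(s,t)\leq G_\lambda(t)$. The two-sided bound is a stronger conclusion in the direct implication, and an upper bound alone does not give the converse. To see this, identify an arc of $S$ with $(0,1]$, let $\mu$ be Lebesgue measure on it, and put $K(s,t)=-s/(s+t)^2\leq0$ there. The integral in \eqref{eq:main} equals $-1/(1+s)$ at the ball of radius $s>0$, and $0$ at $\{0\}$.
\end{remark}

\end{document}
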